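\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\ssink}{\mathrm{scaledsinkhorn}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Sinkhorn Permanent and the Approximability of\\
Multidimensional Profile Maximum Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given samples of total size $n$ from $d$ distributions on a common domain, the profile maximum likelihood (PML) problem asks for $d$ distributions that maximize the probability of the observed multiset of frequency vectors. We determine how well this problem can be approximated in polynomial time, for every fixed $d\ge2$. A deterministic algorithm achieves the factor $\exp(-\Ot(n^{d/(d+2)}))$, where the previous exponent was $2d/(2d+1)$ (Charikar, Shiragur and Sidford, 2019). Conversely, the factor $\exp(-n^{d/(d+2)-\delta})$ is NP-hard for every $\delta>0$. Under the exponential time hypothesis, the logarithm of our factor is optimal up to polylogarithmic factors. The algorithm also gives an efficient universal estimator for symmetric properties of several distributions. For instance, it estimates the total variation distance between two unknown distributions with optimal sample complexity whenever the accuracy is at least $n^{-0.2499}$.

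The algorithm rests on a bound for the Sinkhorn permanent at a maximizer of the likelihood, which can be polynomially smaller than the number of distinct frequencies. The hardness proof shows that the profile likelihood can simulate a planar Ising model.
\end{abstract}

\section{Introduction}
Many statistical questions compare several populations. One asks for the total variation distance or the divergence between two distributions, or for the number of species that several habitats share. Such quantities are \emph{symmetric}: they do not change when the same relabeling is applied to all the distributions. A \emph{universal} estimator fits distributions to the data once and then answers each such question by evaluating it on the fit.

Profile maximum likelihood, introduced by Orlitsky et al.~\cite{OSVZ04}, is the natural way to choose the fit. It discards the labels and maximizes the probability of what remains. Acharya et al.~\cite{ADOS17} proved that the resulting estimator competes with estimators designed for individual properties, and that an approximate maximizer suffices. The quality of the approximation governs the range of accuracies in which their guarantee applies. We measure it by the \emph{loss}, the logarithm of the ratio between the optimal and the achieved likelihood.

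This raises the question that has driven the algorithmic work on PML: \emph{what is the smallest loss achievable in polynomial time?} For one sample, Charikar, Shiragur and Sidford~\cite{CSS19} obtained loss $\Ot(n^{2/3})$. Anari, Charikar, Shiragur and Sidford~\cite{ACSS20} reduced this to $\Ot(\sqrt n)$ by bounding the error of the scaled Sinkhorn permanent in terms of the number of distinct frequencies. For $d$ samples, the algorithm of \cite{CSS19} has loss $\Ot(n^{2d/(2d+1)})$, and there can be $\Theta(n^{d/(d+1)})$ distinct frequency vectors. We know of no published hardness result for PML in any dimension, even for exact maximization.

We answer the question for every $d\ge2$. Unless $\mathrm P=\mathrm{NP}$, the best exponent of the loss is exactly
\[
\frac{d}{d+2}.
\]
For two samples, the loss therefore drops from $\Ot(n^{4/5})$ to $\Ot(\sqrt n)$, and it cannot drop further by any power of $n$. Our algorithm rounds the convex relaxation given by the Sinkhorn permanent, so no efficient relaxation has a better exponent. We also show that the output of the algorithm competes with every estimator of every symmetric property, with the failure probability multiplied by $\exp(\Ot(n^{d/(d+2)}))$.

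\paragraph{Organization of the paper:} Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:results} states the results. Section~\ref{sec:sink} bounds the error of the Sinkhorn permanent at a PML solution. Section~\ref{sec:hard} proves the hardness of approximation. Section~\ref{sec:alg} gives the algorithm and its consequences for estimation.

\subsection{Overview of Techniques}
The likelihood of a profile is proportional to a permanent. Its columns are the observed frequency vectors and its rows are the unknown vectors of expected frequencies. After taking square roots of all coordinates, an entry behaves like a Gaussian function of the distance between the row and the column. The square roots of the observations occupy only $O(n^{d/(d+2)})$ unit cubes. Both bounds come from this count.

For the upper bound, an entropy argument controls the error of the scaled Sinkhorn permanent by the sum of the squared marginals of a random matching. We need this control only at a maximizer of the likelihood. There a row is almost never matched to a distant column, because moving the row to that column would increase the likelihood. It follows that nearby columns can be exchanged at constant cost, so each occupied cube contributes only a polylogarithmic error. What remains is a convex program over mixtures of Poisson distributions. We reduce its solution to a few atoms per cube and round it one cube at a time.

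For the lower bound, we build a constant-size set of points, a \emph{cell}, whose likelihood has exactly two maximizers. A cell consists of two heavy points and one light point midway between them. The row responsible for the light point gains entropy by joining one of the two heavy clusters, and it pulls that cluster slightly inward. Neighboring cells interact through permutations that exchange a pair of rows. This interaction is strongest when neither of the two facing clusters has been pulled inward. Rotating cells controls the sign of the interaction, and shifting the light point creates an external field. We obtain a planar Ising model that encodes maximum independent set. Finally we pack nearly $n^{d/(d+2)}$ copies of it into one profile.

\section{Preliminaries}\label{sec:prelim}
Throughout, $d\ge2$ is fixed and implicit constants may depend on it. Logarithms are natural, $\Ot(\cdot)$ hides a power of $\log n$, and $|\cdot|$ is the Euclidean norm. Products and square roots of vectors are taken coordinatewise.

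Let $A$ be a non-negative $N\times N$ matrix with $\perm(A)>0$. It defines a random matching $\sigma$ of columns to rows, with probability proportional to $\prod_jA_{\sigma(j),j}$. The \emph{marginals} $P_{ij}=\Pr[\sigma(j)=i]$ form a doubly stochastic matrix. For doubly stochastic $Q$ write $U(A,Q)=\sum_{i,j}Q_{ij}\log(A_{ij}/Q_{ij})$.

\begin{defn}[\cite{ACSS20}]
The scaled Sinkhorn permanent is $\ssink(A)=\max_Q\exp(U(A,Q)-N)$, where $Q$ ranges over doubly stochastic matrices.
\end{defn}

\begin{lemma}[{\cite{Sch98,Gur11}; see \cite[Section 2]{ACSS20}}]\label{lem:lower}
Every non-negative matrix satisfies $\ssink(A)\le\perm(A)$.
\end{lemma}

\subsection{Multidimensional profile maximum likelihood}
A \emph{$d$-distribution} on $N\ge2$ symbols is a list $p=(p_1,\dots,p_N)$ of vectors in $\R^d_{\ge0}$ with $\sum_ip_{it}=1$ for each $t\in[d]$. We draw $n_t\ge1$ independent samples from the $t$-th distribution and put
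\[
n=n_1+\dots+n_d,\qquad k=n^{d/(d+2)}.
\]
Let $x_j\in\Z^d_{\ge0}$ record the number of occurrences of symbol $j$ in each sample. The \emph{profile} $\phi$ is the multiset of nonzero vectors among $x_1,\dots,x_N$. Its probability under $p$ is denoted by $\bbP(p,\phi)$.

\begin{defn}[Approximate PML]
The \emph{loss} of $p$ is $\log\big(\max_q\bbP(q,\phi)/\bbP(p,\phi)\big)$, where $q$ ranges over $d$-distributions on $N$ symbols. A $d$-distribution with loss at most $\Delta$ is an $e^{-\Delta}$-approximate PML distribution.
\end{defn}

The next lemma lets us assume $N\le n^2$, and so covers unknown or unbounded domains. Polynomial time always means polynomial in $n$.

\begin{lemma}\label{lem:domain}
For $N>n^2$, the optimal likelihood on $n^2$ symbols is at least half of that on $N$ symbols.
\end{lemma}
\begin{proof}
A uniformly random map $[N]\to[n^2]$ is injective on the observed symbols with probability at least $1/2$, and in that case it preserves the profile. So the image of $p$ under some map gives $\phi$ probability at least $\bbP(p,\phi)/2$.
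\end{proof}

Let $\pi(x\mid a)=\prod_te^{-a_t}a_t^{x_t}/x_t!$ and $\KL(x\|a)=\sum_t\big(x_t\log(x_t/a_t)-x_t+a_t\big)$. Then $e^{-\KL(x\|a)}=\pi(x\mid a)/\pi(x\mid x)$. The inequality $\log z\le z-1$ gives
\begin{equation}\label{eq:kl}
|\sqrt x-\sqrt a|^2\le\KL(x\|a)\le\sum_t\frac{(x_t-a_t)^2}{a_t}.
\end{equation}
For arbitrary vectors $\theta_1,\dots,\theta_N\in\R^d_{\ge0}$ define
\[
A(\theta)_{ij}=e^{-\KL(x_j\|\theta_i)},\qquad \Lambda(\theta)=\perm(A(\theta)),\qquad\Lambda^*=\max_\theta\Lambda(\theta).
\]
Projecting $\theta_i$ onto an axis-parallel box that contains all the $x_j$ decreases no entry. Hence the maximum is attained with all $\theta_i\in[0,n]^d$.

\begin{lemma}\label{lem:poisson}
There is $C_\phi>0$, independent of $\theta$, with the following property. If $\Lambda(\theta)>0$ and $p_{it}=\theta_{it}/\sum_{i'}\theta_{i't}$, then $\bbP(p,\phi)\ge C_\phi\Lambda(\theta)$. Equality holds when $\theta_{it}=n_tp_{it}$ for all $i,t$. In particular $\max_p\bbP(p,\phi)=C_\phi\Lambda^*$.
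\end{lemma}
\begin{proof}
Up to a factor independent of $p$, the probability $\bbP(p,\phi)$ equals $\sum_\sigma\prod_{j,t}p_{\sigma(j),t}^{x_{jt}}$. Up to a factor independent of $\theta$, the permanent $\Lambda(\theta)$ equals the same sum times $\prod_ts_t^{n_t}e^{-s_t}$, where $s_t=\sum_i\theta_{it}$. The last product is largest when $s_t=n_t$ for all $t$.
\end{proof}

\section{Results}\label{sec:results}
We begin with the bound on the Sinkhorn permanent. The distinct-column bound of \cite{ACSS20} would give $\Ot(n^{d/(d+1)})$ in the exponent.

\begin{theorem}[Sinkhorn approximation at the PML]\label{thm:sink}
Let $N\le n^2$, let $\theta$ maximize $\Lambda$, and put $A=A(\theta)$. Then
\[
\ssink(A)\le\perm(A)\le\exp\big(O(n^{d/(d+2)}\log^{1+d/2}n)\big)\,\ssink(A).
\]
\end{theorem}

The next two theorems are the main results.

\begin{theorem}[Approximation algorithm]\label{thm:alg}
A deterministic polynomial time algorithm computes, for every profile, a $d$-distribution $\hat p$ with loss $\Ot(n^{d/(d+2)})$.
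\end{theorem}

\begin{theorem}[Hardness of approximation]\label{thm:hard}
Fix $d\ge2$ and $\delta>0$. Unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial time algorithm always achieves loss $n^{d/(d+2)-\delta}$. Under the exponential time hypothesis there is a constant $C$ such that no such algorithm always achieves loss $n^{d/(d+2)}/\log^Cn$.
\end{theorem}

The hardness holds for every domain size between the number of observed symbols and $\mathrm{poly}(n)$, whether it is prescribed or chosen by the algorithm. The reduction needs two dimensions, and we prove no hardness for a single sample. We have not optimized the running time or the logarithmic factors.

We now turn to estimation. In the next theorem the property may take values in any metric space.

\begin{theorem}[Efficient universal estimator]\label{thm:comp}
Let $f$ be a symmetric property of $d$-distributions on $N$ symbols. Suppose some estimator has error at most $\epsilon$ with probability at least $1-\delta$, for every $p$. Then for every $p$, the estimate $f(\hat p)$ has error at most $2\epsilon$ with probability at least $1-\delta\exp(\Ot(n^{d/(d+2)}))$.
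\end{theorem}

\begin{cor}[Lipschitz properties]\label{cor:lip}
Fix $0<\eta<1/(d+2)$. Let $n_1=\dots=n_d$, let $n$ be sufficiently large, and let $N\le n\log n$. Suppose $f(p)=\sum_iF(p_i)$, where $F:\R^d_{\ge0}\to\R$ is $1$-Lipschitz for the $\ell_1$ norm. With probability at least $1-e^{-k}$,
\[
|f(\hat p)-f(p)|=O_\eta\left(\sqrt{\frac{N}{n\log n}}+n^{\eta-1/(d+2)}\right).
\]
\end{cor}

The total variation distance between two unknown distributions has minimax error of order $\sqrt{N/(n\log n)}$ when $n\gtrsim N/\log N$ and $\log n=O(\log N)$~\cite{JHW18}. So the plug-in estimator is sample optimal for this property at every accuracy $\epsilon\ge n^{-1/4+\eta}$.

\subsection{Related work}
\paragraph{Permanent approximations:} The Bethe permanent is within a factor $2^{N/2}$ of the permanent of any non-negative matrix~\cite{AR19}. Recent deterministic algorithms achieve $(1+\epsilon)^N$ and subexponential factors~\cite{DJ26,KLM26}. These errors are too large for PML, which needs a bound that uses the structure of the matrix, such as the non-negative rank bound of \cite{ACSS20}. Our Lemma~\ref{lem:entropy} is a variant of the random-order entropy argument of Radhakrishnan~\cite{Rad97}, in the weighted form used in \cite{AR19}. Han and Niles-Weed~\cite{HNW24} compare permutation mixtures with i.i.d.\ mixtures in $\chi^2$ divergence. We instead compare maximized likelihoods on worst-case data.

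\paragraph{Profile maximum likelihood:} For one sample, \cite{ACSS20b} achieves a loss proportional to the number of distinct frequencies, up to a logarithm. Han and Shiragur~\cite{HS21} reduced the amplification of the failure probability to $\exp(n^{1/3+o(1)})$ by covering the set of PML distributions, and Han~\cite{Han21} showed that this exponent is optimal. Charikar et al.~\cite{CJSS22} obtained the corresponding accuracy efficiently through a weaker notion of approximate PML. The proof of Theorem~\ref{thm:comp} uses the same idea of restricting the possible outputs. Joint profiles appear in competitive closeness testing~\cite{ADJOP11}, and \cite{PJW19} gives a heuristic for multidimensional PML.

\paragraph{Other tools:} Our relaxation is the Kiefer--Wolfowitz mixture likelihood~\cite{KW56}. Reducing a mixture by local moment matching is a known device~\cite{GV01,HJW18}. The estimator used to prove Corollary~\ref{cor:lip} follows the band-limited approximation method of \cite{LNS99}. Hardness was known for maximum likelihood in i.i.d.\ Gaussian mixtures with a prescribed number of components~\cite{TD18}. That constraint has no counterpart in PML, where every observation has its own parameter. The last step of our planar construction follows Barahona's encoding of independent set by an Ising model in a field~\cite{Bar82}.

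\section{The Sinkhorn permanent at the PML}\label{sec:sink}
We first bound the Sinkhorn error of an arbitrary matrix in terms of its marginals. We then bound the marginals at a maximizer.

\begin{lemma}\label{lem:entropy}
Let $A$ have marginals $P$, and let $R=\sum_{i,j}P_{ij}^2$. Then
\[
\log\perm(A)\le U(A,P)-N+R\log(eN/R).
\]
\end{lemma}
\begin{proof}
We have $\log\perm(A)=H(\sigma)+\sum_{i,j}P_{ij}\log A_{ij}$, where $H$ denotes entropy. Give the columns independent uniform times in $[0,1]$ and reveal $\sigma$ in that order. Let $S_j$ be the sum of $P_{ij}$ over the rows $i$ that are unused when column $j$ is reached. Predict $\sigma(j)$ by the distribution $P_{ij}/S_j$ on these rows. The chain rule and the non-negativity of relative entropy give
\[
H(\sigma)\le-\sum_{i,j}P_{ij}\log P_{ij}+\sum_j\E\log S_j.
\]
Put $q_j=\sum_iP_{ij}^2=\E P_{\sigma(j),j}$. Given that column $j$ has time $1-s$, the expectation of $S_j$ is $q_j+s(1-q_j)$. By Jensen's inequality,
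\[
\E\log S_j\le\int_0^1\log\big(q_j+s(1-q_j)\big)\,ds=-1+\frac{q_j\log(1/q_j)}{1-q_j}\le-1+q_j\log\frac e{q_j},
\]
with the fraction read as $1$ when $q_j=1$. Sum over $j$ and use the concavity of $q\log(e/q)$.
\end{proof}

The next lemma will also be used in the hardness proof, so we state it for a general kernel.

\begin{lemma}[Optimal matchings are local]\label{lem:local}
Let $h\ge0$ be a kernel with $h(y,y)=1$. Fix points $y_1,\dots,y_N$ and let $Z(u)=\perm[h(y_j,u_i)]_{i,j}$. If $Z(u)\ge C^{-1}\sup Z$, then the marginals at $u$ satisfy
\[
\sum_{j:\,y_j=y}P_{ij}\le C\,h(y,u_i)\qquad\text{for all $i$ and $y$.}
\]
\end{lemma}
\begin{proof}
Let $W_{ij}$ be the permanent with row $i$ and column $j$ deleted, and let $W=\sum_{j:y_j=y}W_{ij}$. The left side equals $h(y,u_i)W/Z(u)$. Replacing $u_i$ by $y$ gives a permanent of at least $W$, so $W\le CZ(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sink}]
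The lower bound is Lemma~\ref{lem:lower}. By Lemma~\ref{lem:entropy} it suffices to prove $R=O(k\log^{d/2}n)$.

Let $B=10\log n$. Call $\sigma$ \emph{local} if $|\sqrt{x_j}-\sqrt{\theta_{\sigma(j)}}|^2\le B$ for all $j$. By Lemma~\ref{lem:local} and \eqref{eq:kl}, the random matching fails to be local with probability at most $N^2e^{-B}\le1/N$.

Partition the non-negative integers into classes as follows. Each integer below $25B$ forms its own class, and the other integers $z$ are classified by the value of $\lfloor\sqrt{Bz}\rfloor$. Put two columns in the same \emph{group} if their coordinates lie in the same classes. At most $k$ columns have $\|x_j\|_1>n^{2/(d+2)}$. The other columns form $O((B+\sqrt B\,n^{1/(d+2)})^d)$ groups. Hence there are $O(k\log^{d/2}n)$ nonempty groups.

Let $j,j'$ lie in a group $G$, and let $\sigma$ be local with $\sigma(j)=i$ and $\sigma(j')=i'$. Exchanging these two rows multiplies the weight of $\sigma$ by
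\[
\prod_{t:\,x_{jt}\ne x_{j't}}(\theta_{it}/\theta_{i't})^{x_{j't}-x_{jt}}.
\]
Consider a coordinate $t$ in this product and write $z=x_{jt}$. Then $\sqrt z\ge5\sqrt B$ and $|x_{j't}-z|\le3\sqrt{z/B}$. Both $\sqrt{\theta_{it}}$ and $\sqrt{\theta_{i't}}$ lie within $2\sqrt B$ of $\sqrt z$, so $|\log(\theta_{it}/\theta_{i't})|=O(\sqrt{B/z})$. The product is therefore at least $1/C$ for a constant $C$.

The exchange is injective, so $\Pr[\sigma(j)=i,\ \sigma\text{ local}]\le CP_{ij'}$. Averaging over $j'\in G$ gives $P_{ij}\le C/|G|+1/N$. The same bound then holds for $\sum_iP_{ij}^2$. Summing over $j$ shows that $R$ is at most $1$ plus $C$ times the number of groups.
\end{proof}

\section{Lower bound for approximating the PML}\label{sec:hard}
We first prove hardness for a Gaussian analogue. Given \emph{points} $y_1,\dots,y_K\in\R^2$, it asks for \emph{means} $u_1,\dots,u_K\in\R^2$ that maximize
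\[
\Gamma(u)=\perm\big[e^{-|y_j-u_i|^2/2}\big]_{i,j}.
\]
The maximum $\Gamma^*$ is attained with all means in the convex hull of the points, and $1\le\Gamma^*\le K!$.

\subsection{A cell with two optimal states}
Let $q$ be an integer, $\rho=\sqrt{\log q}$, and $\mathbf e$ a unit vector. The \emph{cell with axis $\mathbf e$} has $q$ points at $\rho\mathbf e$, $q$ points at $-\rho\mathbf e$, and one \emph{middle point} at the origin. Let $\Psi$ be the function $\Gamma$ of this instance and $\Psi^*$ its maximum.

\begin{lemma}\label{lem:cell}
For all sufficiently large $q$ there are $\gamma>0$ and $\rho-1/2<r_0<r_1\le\rho$ such that the following hold.
\begin{enumerate}
\item Up to the order of the means, $\Psi$ has exactly two maximizers $u^s$, $s=\pm1$. The configuration $u^s$ has $q$ means at $sr_1\mathbf e$ and $q+1$ means at $-sr_0\mathbf e$.
\item The Hessian of $\log\Psi$ at $u^s$ is negative definite.
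\item Under $u^s$, the mean matched to the middle point has expected position $-s\gamma\mathbf e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Asymptotic notation in this proof refers to $q\to\infty$. Call $-\rho\mathbf e$, $0$ and $\rho\mathbf e$ the \emph{sites}, and put $\epsilon=e^{-\rho^2/2}=q^{-1/2}$.

\emph{Location of the means.} At a maximizer, Lemma~\ref{lem:local} gives $\sum_ze^{-|u_i-z|^2/2}\ge1$, where $z$ runs over the sites. The two farther sites contribute at most $2e^{-\rho^2/8}$. So the nearest site $z_i$ satisfies $|u_i-z_i|<\rho^{-2}$. For a list of sites $z=(z_i)$, define
\[
\mathcal B(z)=\{u:|u_i-z_i|\le\rho^{-2}\text{ for all }i\}.
\]
On $\mathcal B(z)$, the entry joining a mean to an adjacent site is at most $2\epsilon$. The entry joining it to the opposite site is at most $2\epsilon^4$.

\emph{Number of means at each site.} The quantity $\Psi/q!^2$ is a sum over assignments of the means to sites, with $q$, $1$ and $q$ means assigned to the three sites. Suppose that $j\ge1$ of the $z_i$ are zero. Keeping only the requirement that exactly one mean is assigned to the middle gives
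\[
\Psi/q!^2\le(1+2\epsilon^4)^{2q+1}\big(j(4\epsilon)^{j-1}+2(2q+1)\epsilon(4\epsilon)^j\big)=O(1).
\]
Suppose instead that no $z_i$ is zero and one end has at least $q+2$ means. Then some mean is assigned to the opposite end, so
\[
\Psi/q!^2\le2(2q+1)\epsilon\big((1+2\epsilon^4)^{2q}-1\big)=O(q^{-1/2}).
\]
On the other hand, placing $q$ means at one end and $q+1$ at the other gives $\Psi/q!^2\ge(q+1)\epsilon>\sqrt q$. Hence every maximizer lies in the interior of some $\mathcal B(z)$ with $z$ of this last form.

\emph{Concavity.} Fix such a $z$. Let $Z_i$ be the position of the point matched to mean $i$, minus $z_i$. Let $X\ge1$ count the indices with $Z_i\ne0$. At $u=z$, the assignments that send $\ell$ means to the opposite end have total weight at most $(2q+1)\epsilon(2q\epsilon^4)^\ell$. Thus
\begin{equation}\label{eq:tail}
{\Pr}_z[X=1+\ell]\le2(2/q)^\ell.
\end{equation}
For $u\in\mathcal B(z)$, the law of the matching has density proportional to $\exp\sum_i\ip{u_i-z_i}{Z_i}$ with respect to its law at $z$. The exponent has absolute value at most $2X/\rho$. By \eqref{eq:tail}, the density is at most $2e^X$. At $z$ the means at each end are exchangeable, so
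\[
\E_u\big[X\mathbf 1_{Z_i\ne0}\big]\le\frac2q\,\E_z\big[X^2e^X\big]=O(1/q).
\]
The Hessian of $\log\Psi$ equals $-I+\mathrm{Cov}_u(Z)\preceq-I+\E_u[ZZ^\top]$. By the last display, the absolute row sums of $\E_u[ZZ^\top]$ are $O(\rho^2/q)$. So the Hessian is at most $-I/2$ throughout $\mathcal B(z)$.

The maximizer in $\mathcal B(z)$ is therefore unique. In particular, all means at the same end coincide. Reflection exchanges the two choices of the heavier end, so both choices give global maximizers.

\emph{Positions.} At the maximizer the gradient vanishes, which means $u_i-z_i=\E_uZ_i$. By \eqref{eq:tail} and the density bound, $\E_u[X\mathbf 1_{X>1}]=O(1/q)$. When $X=1$, the only mean with $Z_i\ne0$ belongs to the heavier end and is matched to the middle point. Hence
\[
\rho-r_0=\frac{\rho}{q+1}\big(1+O(1/q)\big),\qquad\rho-r_1=O(\rho/q^2),\qquad\gamma=\rho\big(1-O(1/q)\big).\qedhere
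\]
\end{proof}

From now on $q$ is a fixed constant for which Lemma~\ref{lem:cell} holds.

\subsection{Coupling the cells}
Let $V\subset\Z^2$ have $M\ge2$ elements, and write $c\sim c'$ when $|c-c'|=1$. Let $D=\lceil C_0\sqrt{\log M}\rceil$ for a sufficiently large constant $C_0$. For each $c\in V$ choose an axis and a \emph{bias},
\[
\mathbf e_c\in\{(1,1)/\sqrt2,\ (1,-1)/\sqrt2\},\qquad|b_c|\le e^{-0.9D^2}.
\]
Place a cell with axis $\mathbf e_c$ centered at $Dc$, and shift its middle point by $b_c\mathbf e_c$. This instance has $K=(2q+1)M$ points.

\begin{lemma}\label{lem:ising}
There are functions $J_{cc'}:\{\pm1\}^2\to[0,e^{-0.95D^2}]$ for $c\sim c'$, independent of the biases, with the following properties. Put $\xi=e^{-1.3D^2}$ and
\[
H(s)=M\log\Psi^*-\gamma\sum_cb_cs_c+\sum_{c\sim c'}J_{cc'}(s_c,s_{c'}),\qquad s\in\{\pm1\}^V.
\]
\begin{enumerate}
\item $\log\Gamma^*\ge\max_sH(s)-\xi$.
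\item Suppose $\log\Gamma(u)\ge\log\Gamma^*-e^{-D^2}$. Then there is $s$ such that $\log\Gamma(u)\le H(s)+\xi$ and, for every $c$, exactly $q$ means lie within distance $1$ of $Dc+s_c\rho\mathbf e_c$ and exactly $q+1$ lie within distance $1$ of $Dc-s_c\rho\mathbf e_c$.
\item Let $\kappa_{cc'}$ be the coefficient of $s_cs_{c'}$ in the multilinear expansion of $J_{cc'}$. Then $|\kappa_{cc'}|\ge e^{-D^2}$. It is positive exactly when $c-c'$ is vertical and $\mathbf e_c\ne\mathbf e_{c'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Each cell has the right number of means.} Suppose $\Gamma(u)\ge\Gamma^*/2$. Lemma~\ref{lem:local} gives $1\le2\sum_je^{-|y_j-u_i|^2/2}$ for every $i$. Cells have bounded size and lie on a lattice of spacing at least $1$. So every mean is within distance $R$ of a cell center, for a constant $R\ge\rho$ that does not depend on $C_0$. An entry joining a mean of cell $c$ to a point of cell $c'\ne c$ is then at most $e^{-0.49D^2|c-c'|^2}$.

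By Lemma~\ref{lem:local} again, the matching uses such an entry with probability at most $2K^2e^{-0.49D^2}<1$. Some matching therefore stays inside the cells. Hence each center has exactly $2q+1$ means within distance $R$. Call configurations with this property \emph{regular}, and write $u_c$ for the means of cell $c$ relative to its center.

\emph{Expansion of the permanent.} Let $u$ be regular. Divide $\Gamma(u)$ by the product of the permanents of the cells. Classify each matching by the set $E$ of its pairs that join different cells. Entries inside a cell are bounded below by a constant. So the class of $E$ contributes at most the product of the entries in $E$ times $C_1^{|E|}$, for a constant $C_1$.

Let $\ell(E)$ be the sum of $|c-c'|^2$ over the pairs in $E$. In every cell, $E$ covers equally many means and points. So a nonempty $E$ with $\ell(E)\le2$ is a single exchange between two adjacent cells. The classes with $\ell(E)\ge3$ contribute at most
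\[
e^{-1.35D^2}\big(1+C_1e^{-0.04D^2}\big)^{K^2}\le2e^{-1.35D^2}.
\]

Let $J_{cc'}(u_c,u_{c'})$ be the contribution of the single exchanges between $c\sim c'$, computed with zero biases. This function and its gradient are bounded by $e^{-0.95D^2}$. Restoring the biases changes it by a factor $1+O(De^{-0.9D^2})$. The logarithm of the permanent of cell $c$ is $\log\Psi(u_c)+b_cg(u_c)+O(b_c^2)$. Here $g$ is the expected coordinate along $\mathbf e_c$ of the mean matched to the unshifted middle point. Taking logarithms, we obtain
\begin{equation}\label{eq:expand}
\Big|\log\Gamma(u)-\sum_c\big(\log\Psi(u_c)+b_cg(u_c)\big)-\sum_{c\sim c'}J_{cc'}(u_c,u_{c'})\Big|\le\xi/2.
\end{equation}
Define $J_{cc'}(s,s')=J_{cc'}(u^s,u^{s'})$. Since $g(u^s)=-s\gamma$, taking $u_c=u^{s_c}$ proves part~1.

\emph{Near-optimal configurations.} Under the hypothesis of part~2, $u$ is regular. Let $u^{s_c}$, suitably ordered, be the maximizer of $\Psi$ nearest to $u_c$, at distance $\delta_c$. By Lemma~\ref{lem:cell} and compactness, $\log\Psi(u_c)\le\log\Psi^*-c_1\delta_c^2$ for a constant $c_1>0$. Then \eqref{eq:expand} gives
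\[
\log\Gamma(u)\le H(s)+\xi/2+\sum_c\big(O(e^{-0.9D^2})\,\delta_c-c_1\delta_c^2\big).
\]
Each summand is at most $O(e^{-1.8D^2})$, so $\log\Gamma(u)\le H(s)+\xi$. Comparing the display with part~1 also forces $\delta_c<1/2$ for every $c$. This proves part~2.

\emph{Sign of the interaction.} Let $c'=c+v$, and use coordinates relative to the two centers. Consider the exchange that involves mean $i$ and point $j$ of cell $c$, and mean $i'$ and point $j'$ of cell $c'$. It contributes
\[
\Theta(1)\cdot\exp\big(-D^2+D\ip v{u_i+y_j}-D\ip v{u_{i'}+y_{j'}}\big).
\]
There are boundedly many such terms, and both axes make a $45^\circ$ angle with the line through $v$. Therefore
\[
J_{cc'}(s_c,s_{c'})=\Theta(1)\cdot\exp\big(-D^2+D(2\rho+r+r')/\sqrt2\big).
\]
Here $r=r_1$ if $s_c\ip{\mathbf e_c}v>0$, and $r=r_0$ otherwise. Likewise $r'=r_1$ if $s_{c'}\ip{\mathbf e_{c'}}v<0$, and $r'=r_0$ otherwise. Since $r_1>r_0$, one of the four values exceeds the others by a factor $e^{\Omega(D)}$. So $|\kappa_{cc'}|\ge e^{-D^2}$, and $\kappa_{cc'}$ has the sign of $-\ip{\mathbf e_c}v\ip{\mathbf e_{c'}}v$. This is part~3.
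\end{proof}

Maximum independent set is NP-hard on planar graphs of maximum degree three~\cite{GJ77}. We now encode this problem.

\begin{lemma}\label{lem:gauss}
From a planar graph $G$ with $m$ vertices and maximum degree three, one can construct in polynomial time a Gaussian instance and a number $\tau\in[m^{-O(1)},1]$ with the following properties. The number of points and their coordinates are at most $m^{O(1)}$ in absolute value. Any $u$ with $\log\Gamma(u)\ge\log\Gamma^*-\tau/2$ yields a maximum independent set of $G$ in polynomial time.
\end{lemma}
\begin{proof}
The graph can be drawn in polynomial time on a grid of polynomial size, with its edges as internally disjoint grid paths~\cite{Val81}. Magnify the drawing by $10$, and insert a detour of width and height $2$ in the middle of one segment of each edge. The lattice points $V$ of the drawing now induce a subdivision of $G$ in which the path of every edge has a bend.

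By part~3 of Lemma~\ref{lem:ising}, changing the axis of a cell at a bend changes the sign of exactly one $\kappa_{cc'}$. So we can choose the axes to make the product of the signs along each path negative. After renaming $s_c$ as $-s_c$ at suitable interior cells, each path has one negative link and all its other links are positive. Write $z_c=(1+s_c)/2$ and $\tau=e^{-D^2}/m$.

A positive link contributes $-2\kappa_{cc'}\mathbf 1[z_c\ne z_{c'}]$ to $H$, up to affine terms. A negative link contributes $-4|\kappa_{cc'}|z_cz_{c'}$, up to affine terms. Biases of size $O(e^{-0.95D^2})$ can therefore be chosen so that
\begin{equation}\label{eq:ideal}
H=\mathrm{const}+\tau\sum_{v\in V(G)}z_v-\sum_{\text{positive}}2\kappa_{cc'}\mathbf 1[z_c\ne z_{c'}]-\sum_{\text{negative}}4|\kappa_{cc'}|z_cz_{c'}.
\end{equation}
These biases are explicit functions of $r_0$ and $r_1$. By Lemma~\ref{lem:cell}, a grid search in two variables finds $r_0$ and $r_1$ to any inverse polynomial precision. We can thus compute rational biases for which \eqref{eq:ideal} holds up to an error of $\xi$.

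Each penalty in \eqref{eq:ideal} is at least $2\tau m$. The assignments with no penalty correspond exactly to the independent sets of $G$. So the maximizers of \eqref{eq:ideal} give maximum independent sets, and every other assignment is worse by at least $\tau$.

Given $u$ as in the statement, we read off $s$ by counting means, using part~2 of Lemma~\ref{lem:ising}. Parts~1 and~2 show that $s$ maximizes the right side of \eqref{eq:ideal} to within $\tau/2+4\xi<\tau$. Hence it is an exact maximizer.
\end{proof}

\subsection{From Gaussian points to profiles}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $y_1,\dots,y_K$ and $\tau$ from Lemma~\ref{lem:gauss}, and append zeros so that the points lie in $\R^d$. Choose an integer $R_0=m^{O(1)}$ with $\|y_j\|_\infty\le R_0-1$. Let $L\ge m^{C_2}$ be an integer, where $C_2$ is a large constant, and put $W=100(R_0+K+\lceil\log L\rceil)$.

\emph{The profile.} For each $\nu\in(W\Z)^d\cap[L,2L]^d$ create a \emph{copy} consisting of $K$ symbols. The frequency vector $x_{\nu,j}$ of its $j$-th symbol is an integer vector within $1$ of $\nu^2+\nu y_j$ in every coordinate. There are $T=\Theta((L/W)^d)$ copies, and $n=\Theta(TKL^2)$. Hence $k=O(KL^d)$, and for a constant $C_3$,
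\begin{equation}\label{eq:gap}
T\tau/10\ge k/(m\log L)^{C_3}.
\end{equation}
Let the domain size satisfy $TK\le N\le\mathrm{poly}(n)$, and let $N_0=N-TK$ be the number of unseen symbols. We show that any $d$-distribution $p$ with loss at most $T\tau/10$ yields a maximum independent set.

\emph{One copy.} If $a=\nu^2+\nu u$ with $\|u\|_\infty\le R_0$, then Taylor expansion gives
\[
\KL(x_{\nu,j}\|a)=\tfrac12|y_j-u|^2+O(R_0^3/L).
\]
Let $\Lambda_\nu$ be the permanent formed by the columns of copy $\nu$ and $K$ given rows. For rows in the above box, $\log\Lambda_\nu$ and the logarithm of the Gaussian permanent differ by at most $\tau/100$. This has two consequences. First, using the Gaussian maximizer in every copy, and zero rows for the unseen symbols, gives
\begin{equation}\label{eq:opt}
\Lambda^*\ge N_0!\,(\Gamma^*e^{-\tau/100})^T.
\end{equation}
Second, any $K$ rows with $\Lambda_\nu\ge\Gamma^*e^{-\tau/4}$ yield a maximum independent set. Indeed, project them onto the box, rescale, and drop the last $d-2$ coordinates. Neither projection decreases an entry, so Lemma~\ref{lem:gauss} applies.

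\emph{All copies.} Put $\theta_{it}=n_tp_{it}$. The columns form \emph{blocks}: the $T$ copies and, if $N_0>0$, the zero columns. In square-root coordinates, distinct blocks are at distance at least $W/2$. Call the block nearest to a row its \emph{home}. By \eqref{eq:kl}, the entries of a row outside its home are at most $\epsilon=e^{-W^2/16}$.

Call a copy \emph{good} if it is the home of exactly $K$ rows and these rows satisfy $\Lambda_\nu\ge\Gamma^*e^{-\tau/4}$. Suppose that no copy is good. Expand $\Lambda(\theta)$ according to the block to which each row is matched. At most $(N(T+1))^r$ allocations move exactly $r$ rows away from home. Each of them affects at most $2r$ copies, and each moved row contributes a factor of at most $\epsilon$. Apart from these factors, an affected copy contributes at most $K!$ and the zero block at most $N_0!$. An unaffected copy contributes at most $\Gamma^*e^{-\tau/4}$, and this bound is at least $1/2$. By the choice of $W$,
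\[
\Lambda(\theta)\le N_0!\,(\Gamma^*e^{-\tau/4})^T\sum_{r\ge0}\big(4N(T+1)K!^2\epsilon\big)^r\le2N_0!\,(\Gamma^*e^{-\tau/4})^T.
\]
By \eqref{eq:opt} and Lemma~\ref{lem:poisson}, the loss of $p$ then exceeds $T\tau/10$.

Thus a solution with loss at most $T\tau/10$ has a good copy. We decode every copy that is the home of $K$ rows, discard the results that are not independent sets, and return the largest remaining one.

\emph{Choice of $L$.} If $L$ is a sufficiently large power of $m$, then $n=\mathrm{poly}(m)$ and the right side of \eqref{eq:gap} exceeds $n^{d/(d+2)-\delta}$. This proves the first claim. Under the exponential time hypothesis, there is $c>0$ for which our independent set problem has no algorithm running in time $2^{O(m^c)}$. Take $L=2^{\lceil m^c\rceil}$. Then $\mathrm{poly}(n)=2^{O(m^c)}$ and $m\log L\le\log^{O(1)}n$, which proves the second claim.
\end{proof}

\section{Optimal approximation to multidimensional PML}\label{sec:alg}
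By Lemma~\ref{lem:domain} we assume $N\le n^2$. For a finitely supported non-negative measure $w$ on $[0,n]^d$ of total mass $N$, define
\[
\mu_j(w)=\sum_aw_ae^{-\KL(x_j\|a)},\qquad\mathcal V(w)=\sum_j\log\mu_j(w),\qquad\mathcal V^*=\sup_w\mathcal V(w).
\]
Jensen's inequality in each column gives $U(A,Q)\le\sum_j\log\sum_iA_{ij}$ for every doubly stochastic $Q$. Apply this to $A(\theta)$ at a maximizer $\theta$. The right side is then $\mathcal V(\sum_i\delta_{\theta_i})$, so Theorem~\ref{thm:sink} yields
\begin{equation}\label{eq:relax}
\log\Lambda^*\le\mathcal V^*-N+\Ot(k).
\end{equation}
It remains to solve this relaxation and round the solution.

\subsection{Probability discretization}
As before, let $B=10\log n$. A \emph{cube} is a set $\{a:\lfloor\sqrt a\rfloor=c\}$ with $c\in\Z^d_{\ge0}$. Two vectors $a,a'$ are \emph{near} if $|\sqrt a-\sqrt{a'}|^2\le B$. The vectors near a given one meet $O(B^{d/2})$ cubes. The $x_j$ occupy $O(k)$ cubes, because at most $k$ of them have $\|x_j\|_1>n^{2/(d+2)}$.

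\begin{lemma}\label{lem:sparse}
For a sufficiently large integer constant $C$, one can compute in polynomial time a measure $w$ with $\Ot(k)$ atoms, all in $n^{-C}\Z^d$, such that $\mathcal V(w)\ge\mathcal V^*-O(1)$ and $\mu_j(w)\ge1/(2N)$ for all $j$.
\end{lemma}
\begin{proof}
Restrict to measures of the form $(1-1/N)w'+N^{-1}\sum_j\delta_{x_j}$, where $w'$ has mass $N$. This lowers the supremum of $\mathcal V$ by at most $2$ and ensures $\mu_j\ge1/N$. Each of the three changes below lowers every $\mu_j$ by at most $N^{-2}/10$. Together they therefore lower $\mathcal V$ by $O(1)$ and keep $\mu_j\ge1/(2N)$.

First, move each atom to the nearest point of $n^{-C}\Z^d$. The function $\pi(x\mid a)$ is $1$-Lipschitz in each coordinate of $a$, and $\pi(x_j\mid x_j)\ge(e\sqrt n)^{-d}$. So the change is small enough when $C$ is large. We now have a concave function, with polynomially bounded gradient, on a simplex of polynomial dimension. Projected gradient ascent maximizes it to additive error $1$ in polynomial time.

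Second, move every atom that is near no $x_j$ to $x_1$. By \eqref{eq:kl} this lowers each $\mu_j$ by at most $Ne^{-B}$. The atoms now occupy $\Ot(k)$ cubes.

Third, we match moments inside each cube. In one dimension, Cauchy's formula expresses $\pi(x\mid a)$ as the average of $e^{a(z-1)}z^{-x}$ over the circle $|z|=1$. On this circle $\mathrm{Re}(z-1)=-|z-1|^2/2$. Let $a_0=(c+1)^2$. For complex $a$ with $|a-a_0|\le4\sqrt{a_0}$ it follows that
\[
|\pi(x\mid a)|\le\max_{s\ge0}\exp\big(-a_0s^2/2+4\sqrt{a_0}\,s\big)=e^8.
\]
The interval $[c^2,(c+1)^2]$ lies in the concentric disc of half the radius. So on this interval, the first $\ell$ terms of the Taylor series at $a_0$ have error $O(2^{-\ell})$.

Multiplying over coordinates, we find that on each cube the function $a\mapsto e^{-\KL(x_j\|a)}$ is within $O(n^{d/2}2^{-\ell})$ of a polynomial of degree less than $\ell$ in each variable. By Carath\'eodory's theorem, we can replace the measure in a cube by one supported on at most $\ell^d$ of its atoms, with the same integrals of all these polynomials. This amounts to finding a basic solution of a linear program, and it preserves the total mass. Taking $\ell$ to be a large multiple of $\log n$ completes the proof.
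\end{proof}

\subsection{Rounding Algorithm}
Consider non-negative matrices $S$ with one row for each atom $a$ and one column for each symbol $j$, in which every column sums to $1$. With $r_a=\sum_jS_{aj}$, define
\[
\mathcal G(S)=\sum_{a,j}S_{aj}\Big(\log\frac{r_a}{S_{aj}}-\KL(x_j\|a)\Big).
\]
This is the Poisson form of the objective in \cite{CSS19,ACSS20}. The algorithm starts from the measure $w$ of Lemma~\ref{lem:sparse}.

\begin{enumerate}
\item Set $S_{aj}=w_ae^{-\KL(x_j\|a)}/\mu_j(w)$.
\item For each atom $a$ and each cube, multiply the entries $S_{aj}$ with $x_j$ in that cube by a common factor, so that their sum is rounded down to an integer.
\item For each cube $c$ that contains some $x_j$, create a new row with atom $(c+\mathbf 1)^2$. Give it the mass removed from the columns in that cube. Call the resulting matrix $S'$.
\end{enumerate}

\begin{lemma}\label{lem:round}
The matrix $S'$ has $\Ot(k)$ rows, unit column sums and integer row sums. It satisfies $\mathcal G(S')\ge\mathcal V(w)-\Ot(k)$.
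\end{lemma}
\begin{proof}
Step~3 restores the column sums. Each old row has an integer sum within each cube. The sum of a new row is the number of columns in its cube minus these integers. There are $O(k)$ new rows.

For the matrix of step~1 we have $\mathcal G(S)=\mathcal V(w)+\sum_ar_a\log(r_a/w_a)\ge\mathcal V(w)$, since $r$ and $w$ both have mass $N$.

Let $\Delta$ be the total mass removed in step~2. The entries with $a$ not near $x_j$ have total mass at most $2N^3e^{-B}\le1$. Each atom loses less than one unit in each of the $O(B^{d/2})$ cubes that contain a vector near it. So $\Delta=\Ot(k)$.

By \eqref{eq:kl}, $\KL(x_j\|(c+\mathbf 1)^2)\le4d$ when $x_j$ lies in cube $c$. The $\KL$ terms therefore lower $\mathcal G$ by at most $4d\Delta$. The remaining part of $\mathcal G$ is the sum over rows of $r_a$ times the entropy of the normalized row. It is non-negative for the new rows. An old row that loses mass $\delta$ is a mixture of its retained part and its removed part. The entropy of a mixture is at most the average entropy plus the entropy of the mixing weights. Hence this row loses at most
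\[
\delta\log N+\delta\log(er_a/\delta)\le\delta\log(eN^2)+1.
\]
Summing over the rows gives $\Ot(k)$.
\end{proof}

\subsection{Combining the bounds}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $r'_a$ be the row sums of $S'$, and let $\theta$ contain $r'_a$ copies of each atom $a$. For each copy $i$ of $a$ put $Q_{ij}=S'_{aj}/r'_a$. Then $Q$ is doubly stochastic and $U(A(\theta),Q)=\mathcal G(S')$. Lemmas~\ref{lem:lower}, \ref{lem:sparse} and~\ref{lem:round}, together with \eqref{eq:relax}, give
\[
\log\Lambda(\theta)\ge\mathcal G(S')-N\ge\mathcal V^*-N-\Ot(k)\ge\log\Lambda^*-\Ot(k).
\]
We output the normalization $\hat p$ of $\theta$. By Lemma~\ref{lem:poisson} its loss is $\Ot(k)$.
\end{proof}

\subsection{Universal estimation}
\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Apply the given estimator to uniformly random samples with profile $\phi$. Under $p$, these are distributed as samples from a uniformly random relabeling of $p$. We may therefore assume that the estimator is a randomized function of the profile. Let $e_q(\phi)$ be the probability that its output on $\phi$ is farther than $\epsilon$ from $f(q)$. Then $\sum_\phi\bbP(q,\phi)e_q(\phi)\le\delta$ for every $q$.

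The output $\hat p_\phi$ is specified by $\Ot(k)$ atoms from a grid of polynomial size and their multiplicities. Up to relabeling, it lies in a fixed set $\mathcal Q$ of size $e^{\Ot(k)}$. If $f(\hat p_\phi)$ is farther than $2\epsilon$ from $f(p)$, then $e_p(\phi)+e_{\hat p_\phi}(\phi)\ge1$. By Theorem~\ref{thm:alg}, the probability of this event is at most
\[
\delta+\sum_\phi\bbP(p,\phi)e_{\hat p_\phi}(\phi)\le\delta+e^{\Ot(k)}\sum_{q\in\mathcal Q}\sum_\phi\bbP(q,\phi)e_q(\phi)\le\delta e^{\Ot(k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
By Theorem~\ref{thm:comp}, it suffices to construct an estimator with the stated error and failure probability $O(\exp(-n^{\eta/2}k))$.

Let $s=n/(2d)$. From each distribution use an independent $\mathrm{Poisson}(s)$ number of samples. These are available except with probability $e^{-\Omega(n)}$. The counts $X_{it}$ are then independent $\mathrm{Poisson}(sp_{it})$ variables. A $\chi^2$ variable with $1+2X_{it}$ degrees of freedom has the noncentral $\chi^2$ law of $(u_{it}+g_{it})^2$, where $u_{it}=\sqrt{2sp_{it}}$ and $g_{it}$ is standard normal. We can thus simulate the squared coordinates of $Y=u+g$, where $g$ is standard Gaussian in $\R^{dN}$ and $|u|^2=n$.

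Put $\widetilde F(y)=F(y^2/(2s))$ for $y\in\R^d$. Then $f(p)=\sum_i\widetilde F(u_i)$ and
\begin{equation}\label{eq:lip}
|\widetilde F(y+v)-\widetilde F(y)|\le(2|y||v|+|v|^2)/(2s).
\end{equation}
Fix a real radial Schwartz function $\varphi$ with integral $1$ whose Fourier transform is supported in the unit ball. Let $\beta=\sqrt{\eta\log n}$, and define $\psi$ by $\hat\psi(\omega)=\hat\varphi(\omega/\beta)e^{|\omega|^2/2}$. The convolution of $\psi$ with the standard Gaussian density is $\beta^d\varphi(\beta\,\cdot)$. The derivatives of $\hat\psi$ up to order $d+2$ have $L^1$ norm $\Ot(n^{\eta/2})$. Hence $\int(1+|v|)|\psi(v)|\,dv=\Ot(n^{\eta/2})$.

Our estimator is $T=\sum_i(\widetilde F*\psi)(Y_i)$. It is even in each coordinate, so it depends only on the simulated squares. By \eqref{eq:lip} and the Cauchy--Schwarz inequality,
\[
|\E T-f(p)|=O\Big(\frac1n\sum_i\Big(\frac{|u_i|}\beta+\frac1{\beta^2}\Big)\Big)=O_\eta\Big(\sqrt{\frac N{n\log n}}\Big).
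\]
Inequality \eqref{eq:lip} also gives $|\nabla T|^2\le\Xi\,(n\log n+|g|^2)$ with $\Xi=\Ot(n^{\eta-2})$. The Maurey--Pisier inequality~\cite{Pis86} states that
\[
\E e^{\lambda(T-\E T)}\le\E\exp\big(\pi^2\lambda^2|\nabla T|^2/8\big).
\]
Take $\lambda^2=n^{\eta/2}k/(\Xi n\log n)$. Then $\lambda^2\Xi=o(1)$. Since $|g|^2$ is $\chi^2$ with $dN$ degrees of freedom, the right side is $\exp(O(n^{\eta/2}k))$. Apply Markov's inequality with both signs of $\lambda$. With probability at least $1-2\exp(-n^{\eta/2}k)$,
\[
|T-\E T|=O(n^{\eta/2}k/|\lambda|)=\Ot\big(n^{3\eta/4-1/(d+2)}\big).\qedhere
\]
\end{proof}

\end{document}
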